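\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\rmi}{{\rm i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Off-Shell $R^2$ Invariants with Arbitrary Moduli Dependence\\[4pt]
in Five Dimensional $\cN=2$ Supergravity}

\vspace{25pt}
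\underline{ABSTRACT}
\end{center}

\noindent
We construct off-shell supersymmetric completions of the Ricci scalar squared term in five dimensional $\cN=2$ supergravity whose coefficient is an arbitrary function of the vector multiplet moduli. The complete bosonic Lagrangian is given in closed form for any number of vector multiplets, and it can be added to gauged and ungauged models. In the ungauged theory the invariants reduce on shell to $F^4$ couplings governed by a tensor on the scalar manifold. We show that a coupling of this form is supersymmetric if and only if the tensor obeys a first order differential equation, and that our construction gives every solution. Each ungauged theory with at least one matter vector multiplet therefore has an infinite dimensional space of four-derivative invariants that cannot be removed by field redefinitions. Finally, we show that the supersymmetric $AdS_5$ vacua are unchanged, and that the $F^4$ couplings correct no supersymmetric solution of the ungauged theory.

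\tableofcontents

\section{Introduction}

Five dimensional $\cN=2$ supergravity coupled to vector multiplets describes M-theory on a Calabi-Yau threefold, and its gauged version describes the currents of four dimensional superconformal theories. In both settings the leading corrections have four derivatives, and their coefficients are functions of the scalars $\rho^I$ of the vector multiplets. To write down the effective action, one has to know which functions are allowed by supersymmetry.

Superconformal tensor calculus \cite{B1,FO,B2,CO} is well suited to this question, because its transformation rules do not depend on the action. It has produced the Weyl squared \cite{HOT}, Riemann squared \cite{BRS} and Gauss-Bonnet \cite{OP1} invariants. Ozkan and Pang \cite{OP} added the Ricci scalar squared invariant and coupled the curvature squared terms to $n$ vector multiplets. The Ricci tensor squared invariant of the standard Weyl multiplet was later found in superspace \cite{BKNT} and reduced to components \cite{G2,G3}, and the Yang-Mills construction of the Riemann squared invariant has been extended to the gauged theory \cite{OO}. In all of these, the curvature squared term multiplies a linear function of $\rho^I$.

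More general invariants are known to exist. Products of composite linear multiplets give actions with constant coupling tensors \cite{BKNT,Oz,G1}, including an alternative completion of $R^2$ \cite{G1}. Moreover, any primary scalar superfield of weight one can be integrated over the full superspace \cite{BKNT}. The four dimensional analogues of such integrals are known in components \cite{dWKZ}. To our knowledge, the five dimensional component action for a general function of the moduli has not been given, nor has it been determined which of these integrals survive field redefinitions.

The on-shell problem was studied recently by Cai, Jayaprakash, Liu, Pang and Saskowski \cite{Cai} for $n_v=n-1\le2$ matter multiplets. Besides the gravitational invariants, they found one $F^4$-type ``vector invariant'' in a model with $n_v=1$ and two in the $STU$ model. They showed that these leave the static two- and three-charge BPS black holes unchanged, and they used a rigid limit to conjecture vector invariants for general $n_v$.

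In this work we obtain the following results for any $n$ and any cubic prepotential.
\begin{enumerate}
\item For every smooth function $K(\rho)$ homogeneous of degree four, there is an off-shell invariant containing $K(\rho)R^2$. Its complete bosonic part is (\ref{main}). On the moduli space, $K$ is an arbitrary function.
\item In the ungauged theory the invariant reduces on shell to the $F^4$ Lagrangian (\ref{Ltau}). A Lagrangian of that form has a supersymmetric completion if and only if it satisfies (\ref{criterion}), and all solutions come from our off-shell family. The space of inequivalent vector invariants is infinite dimensional for every $n_v\geq1$.
\item The invariants do not change the supersymmetric $AdS_5$ vacua. The $F^4$ Lagrangians do not correct any supersymmetric solution of the ungauged theory.
\end{enumerate}
The main observation is that a product of two composite linear multiplets may be multiplied by the fourth derivative of $K$ without spoiling its shortening condition, and that this factor behaves as a constant in the bosonic action.

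The paper is arranged as follows. Sections \ref{s:mult} and \ref{s:act} collect the multiplets and the actions that we need. In section \ref{s:R2} we construct the invariants. In section \ref{s:onshell} we pass to the on-shell theory and classify the resulting couplings. Section \ref{s:sol} deals with supersymmetric solutions, and section \ref{s:conc} contains our conclusions. An expansion used in section \ref{s:R2} is carried out in the appendix.

\section{Superconformal Multiplets}\label{s:mult}

In this section, we recall the multiplets and the composite expressions that enter the construction. We follow the conventions of \cite{B1,OP}. The signature is mostly plus and $\gamma^{abcde}=\rmi\epsilon^{abcde}$. The charge conjugation matrix $\mathsf C$ and the matrices $\mathsf C\gamma_a$ are antisymmetric, while $\mathsf C\gamma_{ab}$ is symmetric. Brackets on indices have unit weight.

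\subsection{The Standard Weyl Multiplet}

The standard Weyl multiplet consists of $e_\mu{}^a$, $\psi_\mu^i$, $V_\mu^{ij}$, $b_\mu$, $T_{ab}$, $\chi^i$ and $D$. We set $b_\mu=0$ in bosonic expressions. Triplets of SU(2) are written as three-vectors, with $\bL\cdot\bY=L_{ij}Y^{ij}$. The orientation is chosen so that
\begin{equation}
D_\mu\bL=\partial_\mu\bL+\sqrt2\,\bV_\mu\times\bL\,,\qquad
\bR_{\mu\nu}=2\partial_{[\mu}\bV_{\nu]}+\sqrt2\,\bV_\mu\times\bV_\nu\,.
\end{equation}

\subsection{The Linear and $\cO(4)$ Multiplets}

Let $v_i$ be a commuting doublet. A superscript $+$ denotes contraction with $v_i$, and $\delta^+$ denotes the $Q$-transformation with parameter $\epsilon^i=v^i\epsilon$. An $\cO(2k)$ multiplet is generated by a real Lorentz scalar $X^{(i_1\cdots i_{2k})}$ of Weyl weight $3k$. This field is invariant under $S$-supersymmetry and conformal boosts, and it obeys $\delta^+X^{+\cdots+}=0$ for all $v$ \cite{BKNT}.

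The case $k=1$ is the linear multiplet. Our compensator is a linear multiplet $G=(\bL,\varphi^i,E_a,N)$ with $E_a$ conserved and $L=|\bL|\neq0$. We write $\bn=\bL/L$.

\subsection{The Vector Multiplet}

The Abelian vector multiplets are $V^I=(\rho^I,A^I_\mu,\lambda^{Ii},\bY^I)$, with $I=1,\dots,n$. Their transformation rules \cite{B2} include
\begin{equation}\label{lambdavar}
\delta\lambda^i=\big(-\tfrac14\gamma\cdot\widehat F-\tfrac{\rmi}2\slashed{\cD}\rho+\rho\,\gamma\cdot T\big)\epsilon^i-Y^{ij}\epsilon_j+\rho\,\eta^i\,,
\end{equation}
and they imply
\begin{align}
\delta^+\rho&=-\tfrac{\rmi}2\bar\epsilon\lambda^+, & \delta^+\lambda^+&=-Y^{++}\epsilon, & \delta^+Y^{++}&=0,\nonumber\\
\delta_S\rho&=0, & \delta_S\lambda^+&=\rho\,\eta^+, & \delta_SY^{++}&=\tfrac{\rmi}2\bar\eta^+\lambda^+ .\label{plus}
\end{align}

\subsection{Composite Multiplets}\label{ss:comp}

By (\ref{plus}), the combinations
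\begin{equation}\label{HIJ}
H^{IJ}=2\rho^{(I}Y^{J)++}-\tfrac{\rmi}2\bar\lambda^{I+}\lambda^{J+}
\end{equation}
are annihilated by $\delta^+$ and $\delta_S$. They generate linear multiplets, which we also call $H^{IJ}$. Their bosonic components, in the order $(\bL,N,E_a)$, are \cite{FO,OP,Oz}
\begin{align}
\bH^{IJ}&=2\rho^{(I}\bY^{J)},\nonumber\\
M^{IJ}&=\rho^{(I}\Box\rho^{J)}+\tfrac12\partial\rho^I\!\cdot\partial\rho^J-\tfrac14F^I\!\cdot F^J+\bY^I\!\cdot\bY^J+8\rho^{(I}F^{J)}\!\cdot T
-\rho^I\rho^J\big(\tfrac18R+4D+\tfrac{104}3T^2\big),\nonumber\\
J^{IJ}_a&=\nabla^b\big(-\rho^{(I}F^{J)}_{ab}+8\rho^I\rho^JT_{ab}\big)-\tfrac18\epsilon_{abcde}F^{I\,bc}F^{J\,de}.\label{MJ}
\end{align}

In the other direction, the compensator defines a composite vector multiplet $V_G$ \cite{CO,OP}. With $X=4D+\frac83T^2-\frac38R$, its bosonic components are
\begin{align}
\rho_G&=2L^{-1}N\,,\qquad A_{G\mu}=2L^{-1}E_\mu+\cA_\mu\,,\qquad
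2\partial_{[\mu}\cA_{\nu]}=2\,\bn\cdot\bR_{\mu\nu}-\sqrt2\,\bn\cdot(D_\mu\bn\times D_\nu\bn)\,,\nonumber\\
\bY_G&=D^\mu(L^{-1}D_\mu\bL)+\bn\Big[X+L^{-2}\big(\tfrac12|D\bL|^2-N^2-E^2\big)\Big]+\sqrt2\,L^{-1}E^\mu\,\bn\times D_\mu\bn\,.\label{VG}
\end{align}

We need one result from superspace \cite{KT,BKNT}; see \cite{BK} for its four dimensional version. A real projective superfield $\mathcal V(v)$ of weight zero is a prepotential for an Abelian vector multiplet. The scalar of that multiplet is a contour integral over $v$ of a linear operator, of second order in spinor derivatives, acting on $\mathcal V$. The choice $\mathcal V=\log L^{++}$, with a contour separating the two zeros of $L^{++}$, gives $V_G$, and this fixes our normalization. For any $\cO(4)$ multiplet $\cH$, the choice $\mathcal V=\cH^{++++}/2(L^{++})^2$ gives a vector multiplet that we call $V[\cH]$.

Two properties of $V[\cH]$ follow at once. First, it is linear in $\cH$, and its bosonic components contain at most four spinor derivatives of $\cH$. Second, if $H$ is a linear multiplet, the expansion of $\log(L^{++}+sH^{++})$ gives
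\begin{equation}\label{second}
V[H^2]=-\,V_{G+sH}\big|_{s^2}\,,
\end{equation}
where $|_{s^2}$ denotes the coefficient of $s^2$.

\section{Superconformal Actions}\label{s:act}

In this section, we list the two-derivative actions. All of them come from the invariant density for a vector multiplet and a linear multiplet \cite{FO}, whose bosonic part is
\begin{equation}\label{BF}
\cB(V,G)=\bY\cdot\bL+\rho N+A_\mu E^\mu\,.
\end{equation}
We omit the determinant of the vielbein from all Lagrangians.

\subsection{The Linear Multiplet Action}

Substitution of (\ref{VG}) into (\ref{BF}) gives
\begin{equation}\label{LL}
\cB(V_G,G)=\cL_L+\Box L\,,\qquad
\cL_L=XL-\frac{|D\bL|^2}{2L}+\frac{N^2+E^2}{L}+E^\mu\cA_\mu\,.
\end{equation}
Under a variation of $G$ we have, as shown in the appendix,
\begin{equation}\label{dLL}
\delta\cL_L=\cB(V_G,\delta G)-\nabla^\mu\big(L^{-1}\delta\bL\cdot D_\mu\bL\big)\,.
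\end{equation}

\subsection{Poincar\'e Supergravity}

The two-derivative theory of \cite{OP} is
\begin{equation}\label{L0}
\cL_0=-\cL_L-C_{IJK}\,\cB(V^I,H^{JK})-3g_I\,\cB(V^I,G)\,,
\end{equation}
and the Poincar\'e gauge is $L_{ij}=\delta_{ij}/\sqrt2$, $\varphi^i=0$, $b_\mu=0$. In this gauge $L=1$, and the equation of $D$ reads $\cC\equiv C_{IJK}\rho^I\rho^J\rho^K=1$. The equations of $\bY^I$, $\rho^I$ and $A^I_\mu$ are the components of
\begin{equation}\label{eom}
C_{IJK}H^{JK}=-g_IG\,.
\end{equation}
The ungauged theory has $g_I=0$.

\section{Ricci Scalar Squared Invariants with Arbitrary Moduli Dependence}\label{s:R2}

In this section, we construct the invariants by inserting $V[\cH]$ into the density formula. We first find all composite $\cO(4)$ multiplets of the vector and Weyl multiplets that lead to four derivatives. We then compute the bosonic action.

\subsection{Composite $\cO(4)$ Multiplets}\label{ss:O4}

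We count derivatives by assigning order $0$ to $\rho$, order $\frac12$ to $\lambda$, order $1$ to $Y$, $F$ and $T$, order $\frac32$ to $\chi$ and the gravitino curvature, and order $2$ to $D$ and the bosonic curvatures. Each covariant derivative adds one. The action has four derivatives when $\cH$ has order two. We allow any covariant polynomial of this order whose coefficients are smooth functions of $\rho$ on a connected cone.

The isospin of each field is at most its order, with equality only for $\rho$, $\lambda$ and $Y$. An expression of isospin two and order two contains only these fields. Lorentz invariants of spinors are generated by contractions with $\mathsf C$. Dropping the superscripts $+$, we therefore have
\begin{equation}
\cH=a_{IJ}Y^IY^J+b_{I,JK}Y^I(\bar\lambda^J\lambda^K)-\tfrac14t_{IJ,KL}(\bar\lambda^I\lambda^J)(\bar\lambda^K\lambda^L)\,.
\end{equation}
Here $t$ is symmetric in $IJ$, in $KL$ and under exchange of the pairs. It is homogeneous of degree zero, because $\cH$ has weight six.

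We shall use the following fact twice. For $b_{M,KL}$ symmetric in $KL$,
\begin{equation}\label{cubic}
b_{M,KL}\,\lambda^M_\alpha\,(\bar\lambda^K\lambda^L)\equiv0\quad\Longrightarrow\quad b_{M,KL}=0\,.
\end{equation}
To see this, choose a basis in which $\bar\lambda\lambda'=\lambda_1\lambda'_2-\lambda_2\lambda'_1+\lambda_3\lambda'_4-\lambda_4\lambda'_3$. For $\alpha=1$, the coefficient of $\lambda^M_1\lambda^K_3\lambda^L_4$ is $2b_{M,KL}$.

We first impose $S$-invariance. The difference $\cH-t_{IJ,KL}H^{IJ}H^{KL}$ is $S$-invariant and has the form $a'YY+b'Y\bar\lambda\lambda$. The part of its $S$-variation cubic in $\lambda$ gives $b'=0$ by (\ref{cubic}), and the remainder then gives $a'=0$. Hence
\begin{equation}\label{Ht}
\cH=\cH_t\equiv t_{IJ,KL}(\rho)\,H^{IJ}H^{KL}\,.
\end{equation}

Next we impose $\delta^+\cH_t=0$. Since $\delta^+H^{IJ}=0$, this condition is
\begin{equation}\label{an}
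\partial_Mt_{IJ,KL}\,(\bar\epsilon\lambda^M)\,H^{IJ}H^{KL}=0\,.
\end{equation}
By (\ref{cubic}), the terms linear in $Y$ require
\begin{equation}\label{trans}
\rho^I\partial_Mt_{IJ,KL}=0\,.
\end{equation}
Differentiating once more gives
\begin{equation}\label{trans2}
\partial_Mt_{NJ,KL}=-\rho^I\partial_M\partial_Nt_{IJ,KL}\,.
\end{equation}
The left hand side is thus symmetric in $M$ and $N$. Together with the symmetries of $t$, this makes $\partial_Mt_{IJ,KL}$ symmetric in all five indices.

Conversely, suppose that $\partial t$ is totally symmetric. Then (\ref{trans}) follows from homogeneity, and all terms of (\ref{an}) that contain $Y$ vanish. The remaining term is a totally symmetric tensor contracted with five gauginos. A symmetric tensor is a sum of tensors $\pm k_Mk_Ik_Jk_Kk_L$. Each of these gives a quintic polynomial in the four anticommuting components of $k_I\lambda^I$, which is zero. So (\ref{an}) holds.

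To solve the condition, put $K=t_{IJ,KL}\rho^I\rho^J\rho^K\rho^L$. Using (\ref{trans}) four times gives $K_{IJKL}\equiv\partial_I\partial_J\partial_K\partial_LK=24\,t_{(IJ,KL)}$. The rest of $t$ has vanishing derivative. We conclude that the $\cO(4)$ multiplets of order two are precisely (\ref{Ht}) with
\begin{equation}\label{tsol}
t_{IJ,KL}=\tfrac1{24}K_{IJKL}(\rho)+w_{IJ,KL}\,,
\end{equation}
where $K$ is any function homogeneous of degree four, and $w$ is any constant tensor with the symmetries of $t$ and $w_{(IJ,KL)}=0$.

\subsection{The Supersymmetric Action}

For each tensor (\ref{tsol}), we insert $V[\cH_t]$ and $G$ into the full density formula. The resulting action $S_t$ is invariant off shell and to all orders in the fermions. We now compute its bosonic part.

We begin with constant $t$. By linearity it is enough to take $\cH=H^2$, where $H=(\bH,M,J_\mu)$ is a linear multiplet. Define $h$ and $\bu$ by
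\begin{equation}\label{hu}
\bH=L\,(h\,\bn+\bu)\,,\qquad \bu\cdot\bn=0\,,
\end{equation}
and set
\begin{equation}\label{hats}
\widehat M=M-hN\,,\qquad \widehat J_\mu=J_\mu-hE_\mu\,,\qquad \bB_\mu=D_\mu\bH-hD_\mu\bL\,.
\end{equation}
Let a subscript $s$ denote evaluation on $G_s=G+sH$. Equations (\ref{LL}) and (\ref{dLL}) give
\begin{align}
\cB(V_{G_s},G)&=\cB(V_{G_s},G_s)-s\,\cB(V_{G_s},H)\nonumber\\
&=\Big(1-s\frac{d}{ds}\Big)\cL_{L,s}+\Box L_s-s\,\nabla^\mu\big(L_s^{-1}\bH\cdot D_\mu\bL_s\big)\,.
\end{align}
Taking the coefficient of $s^2$ and using (\ref{second}), we find
\begin{equation}\label{const}
\cB(V[H^2],G)=\cL_{L,s}\big|_{s^2}+\nabla^\mu\mathcal X_\mu\,,\qquad
\mathcal X_\mu=L^{-1}\bH\cdot\bB_\mu-\tfrac12\partial_\mu(L\bu^2)\,.
\end{equation}
The first term is evaluated in the appendix. We note that every term of $\mathcal X_\mu$ contains an undifferentiated $\bH$. The same is true of the gauge potential of $V[H^2]$, which is given in (\ref{A2}).

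Now let $t$ depend on $\rho$. The bosonic components of $V[\cH_t]$ contain at most four spinor derivatives of $t_{IJ,KL}H^{IJ}H^{KL}$. When the fermions vanish, each factor $H$, and each $\rho$ produced by the chain rule, must carry an even number of them. Consider the terms in which $t$ is differentiated. There are two possibilities.
\begin{itemize}
\item The term contains $\partial_Mt$. At least two spinor derivatives then act on $\rho^M$, so one of the two factors $H$ is undifferentiated. Its bosonic value is $2\rho^{(I}\bY^{J)}$, and the term vanishes by (\ref{trans}).
\item The term contains $\partial_M\partial_Nt$. All four spinor derivatives are then used, so both factors $H$ are undifferentiated. The term is proportional to $\rho^I\rho^K\partial_M\partial_Nt_{IJ,KL}$, which vanishes by (\ref{trans2}) and (\ref{trans}).
\end{itemize}
Therefore the scalar, the triplet and the field strength of $V[\cH_t]$ are those of $V[H^{IJ}H^{KL}]$ multiplied by $t_{IJ,KL}(\rho)$.

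The factor $t$ can also be moved through the derivative in the field strength and through the divergence in (\ref{const}). In both cases the extra term contains $\partial_Mt$ contracted with an undifferentiated $\bH^{IJ}$, and it vanishes by (\ref{trans}). Thus the formula for constant $t$ holds unchanged for every tensor (\ref{tsol}). The complete bosonic Lagrangian of $S_t$ is
\begin{equation}\label{main}
\boxed{\begin{aligned}
\cL_t=\frac{t_{IJ,KL}(\rho)}{L}\Big[\,&\widehat M^{IJ}\widehat M^{KL}+\widehat J^{IJ}_\mu\widehat J^{KL\,\mu}-\tfrac12\,\bB^{IJ}_\mu\cdot\bB^{KL\,\mu}\\
&+\tfrac12\,\bu^{IJ}\!\cdot\bu^{KL}\big(L^2X-N^2-E^2+\tfrac12|D\bL|^2\big)\\
&+\sqrt2\,(\bu^{IJ}\times\bn)\cdot\big(\widehat J^{KL\,\mu}D_\mu\bL+\tfrac12E^\mu\bB^{KL}_\mu\big)\Big]\,,
\end{aligned}}
\end{equation}
where (\ref{hu}) and (\ref{hats}) are applied to the composite fields (\ref{MJ}).

\subsection{The Ricci Scalar Squared Term}

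The only term of (\ref{main}) quadratic in the curvature comes from $M^{IJ}M^{KL}$. In the Poincar\'e gauge,
\begin{equation}
\cL_t=\tfrac1{64}K(\rho)\,(R+32D)^2+\dots\,.
\end{equation}
Any smooth function on the hypersurface $\cC=1$ extends to a homogeneous function of degree four. The coefficient of $R^2$ is therefore an arbitrary function of the moduli. This should be compared with the invariant of \cite{OP}, which begins with $\frac1{64}a_I\rho^I(3R-32D)^2$. Since neither $C_{IJK}$ nor $g_I$ appears in (\ref{main}), it can be added to any of the theories (\ref{L0}), together with the known curvature squared invariants.

The construction passes to the dilaton Weyl multiplet when $D$, $T_{ab}$ and $\chi^i$ are replaced by their composite expressions \cite{B1}. There $D=-\frac1{32}R+\dots$, so the $R^2$ term cancels and (\ref{main}) becomes a family of four-derivative matter couplings.

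We close with the relation to earlier constructions. For constant $t$, the action belongs to the class built from products of composite linear multiplets in \cite{BKNT,Oz,G1}. For $w=0$, it is the component form of the full superspace integral of $K(\rho)/L$. Indeed, the analytic projection of $K(\rho)$ defined in \cite{BKNT} is an $\cO(4)$ multiplet of order two whose quartic gaugino term is proportional to $K_{IJKL}$. By section \ref{ss:O4} it is a multiple of $\cH_t$, and the contour integral of $1/L^{++}$ supplies the factor $1/L$. This identification is not needed below.

\section{On-Shell Vector Invariants}\label{s:onshell}

In this section, we set $g_I=0$ and work to first order in $t$. Terms that vanish by the two-derivative field equations can then be removed by a field redefinition. We first determine what remains of (\ref{main}), and then characterize the couplings that arise.

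\subsection{Very Special Geometry}

Let $\phi^x$, $x=1,\dots,n_v$, be coordinates on the hypersurface $\cC=1$ \cite{GST}. We work on a simply connected region. Write $\rho_x^I=\partial_x\rho^I$ and $C(a,b,c)=C_{IJK}a^Ib^Jc^K$, and define
\begin{equation}
g_{xy}=-C(\rho,\rho_x,\rho_y)\,,\qquad c_{xyz}=C(\rho_x,\rho_y,\rho_z)\,.
\end{equation}
The metric $g_{xy}$ is assumed positive. Differentiating $C(\rho,\rho,\rho_y)=0$ and the definition of $g_{xy}$ gives
\begin{equation}\label{GW}
\nabla_x\rho_y=2g_{xy}\,\rho+\tfrac12c_{xy}{}^z\rho_z\,.
\end{equation}
We split the field strengths as $F^I=\rho^I\mathcal F+\rho^I_xf^x$, where $\mathcal F$ is the graviphoton.

Let $\cK$ be the space of symmetric tensors $Z^{IJ}$ with $C_{IJK}Z^{JK}=0$. This space does not depend on $\phi$. It contains the tensors
\begin{equation}
\Pi^{IJ}_{xy}=\rho_x^{(I}\rho_y^{J)}+g_{xy}\,\rho^I\rho^J+c_{xy}{}^z\rho^{(I}\rho_z^{J)}\,,
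\end{equation}
as one checks by contracting $C_{IJK}\Pi^{JK}_{xy}$ with $\rho^I$ and with $\rho^I_w$. Since $C_{IJK}\rho^K$ is invertible, no nonzero tensor $\rho^{(I}m^{J)}$ lies in $\cK$. An element of $\cK$ is therefore fixed by its components along $\rho_x\rho_y$, and the $\Pi_{xy}$ form a basis. The derivative of $\Pi_{xy}$ again lies in $\cK$. Reading off its components with (\ref{GW}), we get
\begin{equation}\label{dPi}
\nabla_v\Pi_{xy}=c_{v(x}{}^u\,\Pi_{y)u}+c_{xy}{}^u\,\Pi_{uv}\,.
\end{equation}

\subsection{The On-Shell Action}

The field equations (\ref{eom}) state that $\bY^I=0$ and that $M^{IJ}$ and $J_a^{IJ}$ lie in $\cK$. From (\ref{MJ}) we then have $M=Q^{xy}\Pi_{xy}$ and $J_a=q_a^{xy}\Pi_{xy}$, with
\begin{equation}
Q^{xy}=\tfrac12\partial\phi^x\!\cdot\partial\phi^y-\tfrac14f^x\!\cdot f^y\,,\qquad
q^{xy}_a=-f^{(x}_{ab}\,\partial^b\phi^{y)}-\tfrac18\epsilon_{abcde}f^{x\,bc}f^{y\,de}\,.
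\end{equation}
The curvature, the auxiliary fields and the graviphoton drop out, because in (\ref{MJ}) they always multiply an undifferentiated $\rho$. The Lagrangian (\ref{main}) becomes
\begin{equation}\label{Ltau}
\cL_\tau=\tau_{xy,zw}(\phi)\,\big(Q^{xy}Q^{zw}+q_a^{xy}q^{zw\,a}\big)\,,
\end{equation}
where
\begin{equation}\label{taut}
\tau_{xy,zw}=t_{IJ,KL}\,\Pi^{IJ}_{xy}\,\Pi^{KL}_{zw}\,.
\end{equation}

No further field redefinition can remove (\ref{Ltau}). Around the Minkowski vacuum at any point of the moduli space, it starts at fourth order in the fields. Its contribution to the four-scalar amplitude is proportional to
\begin{equation}
\tau_{x_1x_2,x_3x_4}\,s_{12}^2+\tau_{x_1x_3,x_2x_4}\,s_{13}^2+\tau_{x_1x_4,x_2x_3}\,s_{14}^2\,.
\end{equation}
The three squares are linearly independent on $s_{12}+s_{13}+s_{14}=0$, so the amplitude determines $\tau$. In this respect the new invariants differ from the Ricci scalar squared invariant of \cite{OP}, which vanishes on shell in the ungauged theory \cite{Cai}.

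\subsection{Classification of the Couplings}

Now let $\tau$ be any tensor field that is symmetric in $xy$, in $zw$ and under exchange of the pairs. It defines a symmetric bilinear form $\widehat\tau(\phi)$ on the fixed space $\cK$ through $\widehat\tau(\Pi_{xy},\Pi_{zw})=\tau_{xy,zw}$. We put $\cD_v\tau_{xy,zw}=(\partial_v\widehat\tau)(\Pi_{xy},\Pi_{zw})$. By (\ref{dPi}),
\begin{equation}\label{Dtau}
\cD_v\tau_{xy,zw}=\nabla_v\tau_{xy,zw}-\Big[c_{v(x}{}^u\tau_{y)u,zw}+c_{xy}{}^u\tau_{uv,zw}+(xy\leftrightarrow zw)\Big]\,.
\end{equation}
We shall show that the following three statements are equivalent.
\begin{enumerate}
\item[(a)] The tensor $\tau$ has the form (\ref{taut}), with $t$ as in (\ref{tsol}).
\item[(b)] The Lagrangian $\cL_\tau$ is the bosonic part of a first order supersymmetric deformation of the ungauged theory, possibly with corrected transformation rules.
\item[(c)] The derivative of $\tau$ is totally symmetric,
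\begin{equation}\label{criterion}
\cD_v\tau_{xy,zw}=\cD_{(v}\tau_{xy,zw)}\,.
\end{equation}
\end{enumerate}
The previous subsection shows that (a) implies (b).

To derive (c) from (b), we apply a supersymmetric Ward identity \cite{GP} to a five-point amplitude. This way of constraining moduli dependence has been used for theories with sixteen supercharges in \cite{LSWY}. Fix a point $\phi_0$. There is a constant $t$ for which (\ref{taut}) equals $\tau$ at $\phi_0$, and a constant $t$ contributes nothing to $\cD\tau$. After subtracting this invariant, we may assume that $\tau(\phi_0)=0$. Around the Minkowski vacuum at $\phi_0$, the deformation then starts with the quintic vertex
\begin{equation}\label{vertex}
\delta\phi^v\,O_{v,xy,zw}\big(Q^{xy}Q^{zw}+q^{xy}\!\cdot q^{zw}\big)\,,\qquad O=\cD\tau(\phi_0)\,.
\end{equation}
This vertex gives the whole first order correction to the bosonic five-point tree amplitudes.

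Take all momenta in a four dimensional subspace. Each matter multiplet becomes a four dimensional $\cN=2$ vector multiplet, whose complex scalar $\zeta$ combines $\delta\phi$ with the fifth component of the gauge field. Its states form two on-shell superfields \cite{EHP},
\begin{equation}
\Phi^+=A^++\dots+\eta^1\eta^2\,\zeta\,,\qquad \Phi^-=\bar\zeta+\dots+\eta^1\eta^2A^-\,,
\end{equation}
where $A^\pm$ are the two photon helicities. Consider the superamplitude for $\Phi^-_1\Phi^-_2\Phi^-_3\Phi^+_4\Phi^+_5$. By supersymmetry, its part of degree two in each of $\eta^1$ and $\eta^2$ is a multiple of $\prod_{A=1,2}\sum_{k<l}\langle kl\rangle\,\eta^A_k\eta^A_l$. Hence
\begin{equation}\label{ward}
\langle13\rangle^2\,\mathcal M(A_1^-,A_2^-,\bar\zeta_3,A_4^+,A_5^+)=\langle12\rangle^2\,\mathcal M(A_1^-,\bar\zeta_2,A_3^-,A_4^+,A_5^+)\,.
\end{equation}
For four dimensional field strengths with (anti-)self-dual parts $f_\pm$, the part of (\ref{vertex}) with four photons is $\frac14\delta\phi^vO_{v,xy,zw}(f_-^x\cdot f_-^y)(f_+^z\cdot f_+^w)$. There is no vertex with five gauge fields, so only the $\delta\phi$ part of $\bar\zeta$ contributes. Therefore
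\begin{equation}
\mathcal M(A_1^-,A_2^-,\bar\zeta_3,A_4^+,A_5^+)=\kappa\,O_{x_3,x_1x_2,x_4x_5}\,\langle12\rangle^2[45]^2\,,
\end{equation}
with a nonzero constant $\kappa$. Equation (\ref{ward}) now gives $O_{x_3,x_1x_2,x_4x_5}=O_{x_2,x_1x_3,x_4x_5}$. Together with the symmetries of $\tau$, this is (\ref{criterion}) at $\phi_0$. The point $\phi_0$ was arbitrary, so (c) holds.

It remains to derive (a) from (c). Extend $\widehat\tau$ to the cone as a function of degree zero. Let $\Sigma_{MIJKL}$ be the totally symmetric tensor of degree $-1$ that obeys $\rho^M\Sigma_{MIJKL}=0$ and whose components along the $\rho_x$ are $\cD\tau$. Then $\partial_M\widehat\tau$ is the restriction of $\Sigma_{MIJKL}$ to $\cK\times\cK$. It follows that
\begin{equation}
\Omega_{NM,IJKL}=\partial_{[N}\Sigma_{M]IJKL}
\end{equation}
vanishes on $\cK\times\cK$. On the other hand, $\rho^I\Omega_{NM,IJKL}=-\Sigma_{[MN]JKL}=0$. The values of $\Omega$ on $\Pi_{xy}$ and $\Pi_{zw}$ are thus its components along $\rho_x\rho_y\rho_z\rho_w$, and all its other components are zero. Hence $\Omega=0$, and $\Sigma_{MIJKL}=\partial_M\sigma_{IJKL}$ for a totally symmetric $\sigma$ of degree zero. The difference between $\widehat\tau$ and the restriction of $\sigma$ is a constant form on $\cK$, which we extend to a constant tensor $t_0$. The tensor $t=\sigma+t_0$ has totally symmetric derivative and reproduces $\tau$. This proves (a).

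We can also tell which off-shell invariants are trivial on shell. For (\ref{taut}), equation (\ref{trans}) gives
\begin{equation}
\cD_v\tau_{xy,zw}=\tfrac1{24}K_{MIJKL}\,\rho_v^M\rho_x^I\rho_y^J\rho_z^K\rho_w^L\,,
\end{equation}
and all other components of $K_{MIJKL}$ vanish. So $\tau=0$ if and only if $t$ is constant and vanishes on $\cK\times\cK$. In particular, two functions $K$ whose difference is not a quartic polynomial give inequivalent theories. The space of vector invariants is infinite dimensional for every $n_v\ge1$.

\subsection{Examples}

For $n_v=1$ the condition (\ref{criterion}) is empty. With $f^2=f_{ab}f^{ab}$ and ${\rm tr}f^4=f_{ab}f^{bc}f_{cd}f^{da}$, the Lagrangian is
\begin{equation}
\cL_\tau=\tfrac14\tau(\phi)\Big[{\rm tr}f^4-\tfrac14(f^2)^2-f^2(\partial\phi)^2+4f_{ab}f^{ac}\partial^b\phi\,\partial_c\phi+(\partial\phi)^4\Big]\,.
\end{equation}
The bracket agrees with the on-shell Ricci squared invariant of the dilaton Weyl multiplet, given in eq.~(2.35) of \cite{Cai}. That invariant has a fixed exponential coefficient. We see that any function $\tau(\phi)$ is allowed.

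For general $n_v$ there is a distinguished solution,
\begin{equation}
\tau^0_{xy,zw}=g_{xy}g_{zw}+4g_{x(z}g_{w)y}\,,\qquad \cD_v\tau^0_{xy,zw}=-20\,c_{(vxy}g_{zw)}\,.
\end{equation}
Its off-shell form is $K=3\,\cC^{4/3}$, $w=0$. To check this, note that $\cC_I\Pi^{IJ}_{xy}=3g_{xy}\rho^J+\frac32c_{xy}{}^u\rho^J_u$, where $\cC_I=\partial_I\cC$. For $K=k(\cC)$, the chain rule at $\cC=1$ then gives
\begin{align}
K_{IJKL}\Pi^{IJ}_{xy}\Pi^{KL}_{zw}={}&72k''\big(g_{xy}g_{zw}+g_{x(z}g_{w)y}-\tfrac12c_{xy}{}^uc_{zwu}\big)\nonumber\\
&+54k'''\big(4g_{xy}g_{zw}-c_{xy}{}^uc_{zwu}\big)+81k''''g_{xy}g_{zw}\,,
\end{align}
which equals $24\tau^0$ for $k=3\,\cC^{4/3}$. This invariant exists in every theory and respects every linear symmetry of $C_{IJK}$.

The tensor $\tau^0$ is also the structure that the Weyl squared invariant leaves in the matter sector. Take its on-shell form from eqs.~(2.12) and (2.13) of \cite{Cai}, with couplings $\lambda_I$. Set $\mathcal F=0$ and trade the Riemann squared term for the Gauss-Bonnet combination, using
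\begin{equation}
R_{\mu\nu}=3g_{xy}\big(\partial_\mu\phi^x\partial_\nu\phi^y+f^x_{\mu\sigma}f^y_\nu{}^\sigma-\tfrac16g_{\mu\nu}f^x\!\cdot f^y\big)\,.
\end{equation}
The terms without curvature are then $24\,\lambda_I\rho^I\cL_{\tau^0}$. The conjecture of \cite{Cai} starts from the rigid limit of this invariant, and (\ref{criterion}) decides when this structure lifts to supergravity by itself. For a function $p(\phi)$ we have $\cD_v(p\tau^0)=\partial_vp\,\tau^0+p\,\cD_v\tau^0$. If $n_v\ge2$ and $dp\ne0$, choose an orthonormal frame with the first direction along $dp$. The components $(1,22,22)$ and $(2,12,22)$ of the first term are $5|dp|$ and $0$, so (\ref{criterion}) fails. Hence, for $n_v\geq2$, the Lagrangian $p(\phi)\cL_{\tau^0}$ is supersymmetric if and only if $p$ is constant. We have not compared our family term by term with the Lagrangians conjectured in \cite{Cai}, and we make no further claim about them.

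\section{Supersymmetric Solutions}\label{s:sol}

In this section, we study the effect of the invariants on supersymmetric solutions. We treat the $AdS_5$ vacua of the gauged theory with the off-shell action, and the solutions of the ungauged theory with the on-shell action.

\subsection{$AdS_5$ Vacua}

In the Poincar\'e gauge, the maximally supersymmetric $AdS_5$ configurations have constant $\rho^I$ and $N$, vanishing $F^I$, $T_{ab}$, $E_a$, $\bV_\mu$ and $D$, and \cite{OP}
\begin{equation}
R=-\tfrac{40}9N^2\,,\qquad \bY^I=\tfrac13N\rho^I\,\bn\,.
\end{equation}
From (\ref{MJ}) we obtain
\begin{equation}
\bH^{IJ}=\tfrac23N\rho^I\rho^J\,\bn\,,\qquad M^{IJ}=\big(\tfrac19+\tfrac59\big)N^2\rho^I\rho^J\,,\qquad J^{IJ}_a=0\,.
\end{equation}
Thus $h^{IJ}=\frac23N\rho^I\rho^J$, and $\widehat M$, $\widehat J$, $\bB$ and $\bu$ all vanish. Every term of (\ref{main}) is quadratic in these four quantities, so its first variation vanishes as well. Such a vacuum remains an exact solution when $\cL_t$ is added with any finite coefficient. In contrast with the invariant of \cite{OP}, the new $R^2$ terms do not modify the very special geometry constraint in the vacuum.

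\subsection{Black Holes, Black Rings and Strings}

Consider any supersymmetric solution of the ungauged two-derivative theory. We have $\bY^I=0$, and the components of (\ref{lambdavar}) along $\rho^I_x$ give
\begin{equation}\label{bps}
S^x\epsilon^i=0\,,\qquad S^x=-\tfrac14\gamma\cdot f^x-\tfrac{\rmi}2\slashed\partial\phi^x\,.
\end{equation}
We regard $\epsilon^1$ and $\epsilon^2$ as commuting spinors. They are linearly independent by the symplectic Majorana condition.

Let $\widetilde S^x$ be $S^x$ with the sign of $f^x$ reversed, so that $(S^x)^T\mathsf C=\mathsf C\widetilde S^x$. We use
\begin{equation}
(\gamma\cdot f)^2=\gamma^{abcd}f_{ab}f_{cd}-2f^2\,,\qquad [\slashed p,\gamma\cdot f]=4p^af_{ab}\gamma^b\,,\qquad \gamma^{abcd}=\rmi\epsilon^{abcde}\gamma_e\,,
\end{equation}
to obtain, for arbitrary fields,
\begin{equation}
Q^{xy}-\rmi\slashed q^{xy}=-2\,\widetilde S^{(x}S^{y)}\,.
\end{equation}
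This matrix defines a two-form on the four dimensional space of spinors,
\begin{equation}\label{omega}
\omega^{xy}(\xi,\xi')=\xi^T\mathsf C\big(Q^{xy}-\rmi\slashed q^{xy}\big)\xi'=-2\,(S^{(x}\xi)^T\,\mathsf C\,S^{y)}\xi'\,.
\end{equation}
Since $\det(Q-\rmi\slashed q)=(Q^2+q^2)^2$, the Pfaffian of such a form is a constant multiple of $Q^2+q^2$. By polarization,
\begin{equation}
\cL_\tau\ \propto\ \tau_{xy,zw}\,\omega^{xy}\wedge\omega^{zw}\,.
\end{equation}

At a given spacetime point, choose a spinor basis whose first two elements are $\epsilon^1$ and $\epsilon^2$. By (\ref{bps}), only the components $\omega^{xy}_{34}$ can be nonzero. Hence $\omega^{xy}\wedge\omega^{zw}=0$, and variations of $\tau$ and of the volume element do not contribute. The remaining variation is proportional to
\begin{equation}
\tau_{xy,zw}\,\omega^{xy}_{34}\;\delta\omega^{zw}(\epsilon^1,\epsilon^2)\,.
\end{equation}
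By (\ref{omega}), each term of $\delta\omega^{zw}(\epsilon^1,\epsilon^2)$ still contains $S\epsilon^1$ or $S\epsilon^2$, so this vanishes too.

We conclude that $\cL_\tau$ and its first variation vanish on every supersymmetric solution, whether timelike or null. All such solutions, including rotating and multi-center black holes, black rings and magnetic strings, solve the equations of $\cL_0+\cL_\tau$. In the variables of the off-shell action, they change at first order only by the field redefinition of section \ref{s:onshell}. This extends the result of \cite{Cai} for static black holes. For the invariant of \cite{OP}, the corresponding statement was shown in \cite{BKSS}.

\section{Conclusions}\label{s:conc}

In this paper, we have constructed the off-shell invariants (\ref{main}), which are labeled by a homogeneous function $K(\rho)$ and a constant tensor $w$. They complete $R^2$ with an arbitrary moduli dependent coefficient, and they exhaust the actions that come from $\cO(4)$ multiplets of order two built from the vector and Weyl multiplets. In the ungauged theory they give every supersymmetric $F^4$ coupling of the form (\ref{Ltau}). Once matter vector multiplets are present, the four-derivative action is therefore not fixed by finitely many constants. The free function appears in scattering amplitudes, but it has no effect on the supersymmetric solutions studied in section \ref{s:sol}.

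We have not classified all four-derivative invariants. In particular, we have not shown that every vector invariant can be brought to the form (\ref{Ltau}), and we have not addressed whether the coefficient of the Weyl squared term must be linear in $\rho^I$. It would also be interesting to evaluate (\ref{main}) on the supersymmetric black holes of the gauged theory, and to determine $K$ in Calabi-Yau compactifications.

\appendix
\section{Expansion of the Linear Multiplet Lagrangian}

We first derive (\ref{dLL}). The vectors $\delta\bn$ and $D_\mu\bn$ are orthogonal to $\bn$, so any triple product of them vanishes. The variation of the field strength of $\cA$ in (\ref{VG}) is therefore
\begin{equation}
2\,\delta\bn\cdot\bR_{\mu\nu}-2\sqrt2\,\bn\cdot(D_{[\mu}\delta\bn\times D_{\nu]}\bn)\,.
\end{equation}
Using $[D_\mu,D_\nu]\bn=\sqrt2\,\bR_{\mu\nu}\times\bn$, we see that this is the curl of
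\begin{equation}\label{dA}
\delta\cA_\mu=\sqrt2\,\delta\bn\cdot(\bn\times D_\mu\bn)=\sqrt2\,L^{-3}\,\delta\bL\cdot(\bL\times D_\mu\bL)\,.
\end{equation}
We fix the gauge of $\delta\cA$ by this formula. Then $E^\mu\delta\cA_\mu$ gives the last term of $\delta\bL\cdot\bY_G$. Varying the other terms of (\ref{LL}) with $\delta L=\bn\cdot\delta\bL$ gives the rest of (\ref{dLL}).

For $G_s=G+sH$, the definitions (\ref{hu}) give
\begin{equation}
L_s=L\big(1+sh+\tfrac12s^2\bu^2+\dots\big)\,,\qquad L_s^{-1}=L^{-1}\big(1-sh+s^2(h^2-\tfrac12\bu^2)+\dots\big)\,.
\end{equation}
By (\ref{dA}), $d\cA_{s\mu}/ds=\sqrt2\,L_s^{-3}\,\bH\cdot(\bL\times D_\mu\bL_s)$. Hence
\begin{equation}
\cA_{s\mu}=\cA_\mu+\frac{\sqrt2\,s}{L}\,(\bu\times\bn)\cdot D_\mu\bL+\frac{s^2}{\sqrt2\,L}\,(\bu\times\bn)\cdot(\bB_\mu-2hD_\mu\bL)+\dots\,.
\end{equation}
The gauge potential of $V[H^2]$ is therefore
\begin{equation}\label{A2}
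-A_{G_s\mu}\big|_{s^2}=\frac1L\Big[2hJ_\mu-(2h^2-\bu^2)E_\mu-\tfrac1{\sqrt2}(\bu\times\bn)\cdot(\bB_\mu-2hD_\mu\bL)\Big]\,.
\end{equation}
Each term contains an undifferentiated $h$ or $\bu$, as stated in section \ref{s:R2}.

The coefficients of $s^2$ in the four terms of (\ref{LL}) are
\begin{align}
XL&\ \to\ \tfrac12XL\,\bu^2\,,\nonumber\\
-\frac{|D\bL|^2}{2L}&\ \to\ -\frac1{2L}\Big(\bB_\mu\cdot\bB^\mu-\tfrac12\bu^2|D\bL|^2\Big)\,,\nonumber\\
\frac{N^2+E^2}{L}&\ \to\ \frac1L\Big(\widehat M^2+\widehat J^2-\tfrac12\bu^2(N^2+E^2)\Big)\,,\nonumber\\
E^\mu\cA_\mu&\ \to\ \frac{\sqrt2}{L}\,(\bu\times\bn)\cdot\big(\widehat J^\mu D_\mu\bL+\tfrac12E^\mu\bB_\mu\big)\,.
\end{align}
Their sum is the quadratic form that appears in (\ref{main}).

\end{document}
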